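\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\title{A short proof of the $2/3$ maximin share guarantee\\ for XOS agents in multi-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{maximin share} (MMS) fairness when the agents are the vertices of a multi-graph and the items are its edges, each of interest only to its endpoints. Christodoulou and Mastrakoulis proved that every such instance with $n\ge3$ XOS agents has a frugal $2/3$-MMS orientation. We give a short, self-contained proof by averaging, which uses no induction and treats all $n\ge 3$ alike. The same argument covers $3$-partitioning valuations and recovers the $1/2$-MMS guarantee for subadditive valuations.
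\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, it may be impossible to give everyone a $1/n$ fraction of her total value. The \emph{maximin share} (MMS) of Budish~\cite{Budish} is a more modest benchmark: it is the largest value $\mu$ for which an agent can split the goods into $n$ bundles, each worth at least $\mu$ to her. Even this benchmark cannot always be met for additive agents~\cite{KPW}. One therefore asks which fraction of it can be promised to all agents at once.

\paragraph{Graphical Valuations.} The answer improves when few agents compete for each good. In the model of Christodoulou, Fiat, Koutsoupias and Sgouritsa~\cite{CFKS}, a good is an edge joining the two agents who may value it. Christodoulou and Mastrakoulis~\cite{CM} studied MMS fairness in this model, with parallel edges allowed. Their main theorem (Theorem~4 of the full version) states that $n\ge3$ XOS agents can each receive $2/3$ of their MMS. Moreover, the allocation is \emph{frugal}: each agent receives a subset of one bundle of her own MMS partition. They also showed that $2/3$ is optimal for three and four agents.

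\subsection{Our Contribution}

We give a simpler proof of this theorem in its full form, including frugality and the tight cases $n=3,4$.

\paragraph{XOS Valuations.} The proof, in Section~\ref{sec:xos}, runs as follows. Each agent selects one of her $n$ MMS bundles at random. Call her \emph{exposed} if she cannot afford to give up all of its edges that others have also selected. This happens with probability at most $2/n$, so on average at most two agents are exposed. If some outcome has at most one exposed agent, everyone else yields to her and we are done. Otherwise every outcome has exactly two exposed agents. It is then enough that one of them can yield to the other in some outcome. If this were never possible, switching both of their bundles would expose three agents.

\paragraph{Subadditive Valuations.} In Section~\ref{sec:sub} we observe that the proof applies to the $3$-partitioning valuations of Bangachev and Weinberg~\cite{BW}, a class between XOS and subadditive. The averaging step alone gives the $1/2$-MMS guarantee of~\cite{CM} for all subadditive valuations.

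\paragraph{Discussion.} To our knowledge, the only earlier proof of the full theorem is the one in~\cite{CM}. It first reduces to additive valuations. It settles three agents by a downward induction that uses Hall's theorem, and then inducts on the number of agents. When the inductive step cannot be completed directly, it extracts an ``overconstrained set'' and seeks an independent transversal in an auxiliary graph. For five or more agents a greedy procedure with three cases finds one. For four agents there may be none, and a further argument redistributes the edges. A second proof in~\cite{CM} relies on a transversal theorem of Dai, Liu and Zhang~\cite{DLZ} and covers $n\ge64$. None of these steps is needed here.

We do keep three ideas from~\cite{CM}: working with frugal allocations, the pigeonhole observation of Lemma~\ref{lem:three}, and the fact that an agent faces disjoint sets of claims before and after all other agents change their bundles. What we add is to count exposed agents over all selections at once, and to resolve the case of equality by a switch. Both devices have precedents. Bounding a failure probability by exhibiting equally likely, disjoint losses is used in the general model; see~\cite[Claim~3.1]{FF}, which follows~\cite{MNP}. Replacing a blocked choice and following the new conflict is the basic move in Haxell's alternating-tree argument~\cite{Haxell}. Our proofs invoke no result from these works.

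\subsection{Further related work}

\paragraph{Maximin Share and $\alpha$-MMS.} Without the graph structure, no guarantee above $1/2$ is possible for XOS agents~\cite{GHSSY}, and Li and Sun~\cite{LS} obtain $5/16$. For subadditive agents, constant guarantees were recently proved by Feige and Fine~\cite{FF} and by Neogi, Pashkovich and Swamy~\cite{NPS}.

\paragraph{Graphical Valuations.} Additive agents in a multi-graph can receive their full MMS~\cite{CM}. For $n\ge 3$, Sun, Wang and Li~\cite{SWL} derive this from a relaxation of proportionality. For subadditive agents, Feige~\cite{Feige} obtains the factor $1/2$ even against the larger share defined by partitions into two bundles.

\section{Preliminaries}

Let $G=(V,E)$ be a finite multi-graph, possibly with self-loops. The vertices $V=\{1,\dots,n\}$ are the agents and the edges are the goods. We write $E_i$ for the set of edges incident to $i$. Agent $i$ has a monotone valuation $v_i:2^E\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$ and $v_i(S)=v_i(S\cap E_i)$ for all $S\subseteq E$.

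\paragraph{Valuation Classes.} A valuation $v$ is \emph{XOS} if it is the pointwise maximum of finitely many nonnegative additive functions. It is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T\subseteq E$.

\paragraph{Allocations and Orientations.} An \emph{allocation} is a tuple $X=(X_1,\dots,X_n)$ of pairwise disjoint sets of edges. It is an \emph{orientation} if $X_i\subseteq E_i$ for all $i$. As in~\cite{CM}, some edges may remain unallocated. Handing each of them to one of its endpoints afterwards lowers nobody's value.

\paragraph{Fairness Notions.} The \emph{maximin share} of agent $i$ is
\[
\mu_i=\max_{(P_1,\dots,P_n)}\ \min_{s} v_i(P_s),
\]
where the maximum ranges over partitions of $E$ into $n$ possibly empty parts. An allocation $X$ is \emph{$\alpha$-MMS} if $v_i(X_i)\ge\alpha\mu_i$ for all $i$.

\paragraph{Canonical Partitions.} For each agent $i$, fix any partition attaining $\mu_i$ and intersect its parts with $E_i$. This gives her \emph{canonical bundles} $B_{i,1},\dots,B_{i,n}$, or simply her \emph{bundles}. They partition $E_i$, and each is worth at least $\mu_i$ to her. An allocation is \emph{frugal} if every $X_i$ is contained in one bundle of agent $i$. In particular, a frugal allocation is an orientation.

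\section{XOS valuations}\label{sec:xos}

Throughout this section there are $n\ge3$ agents with XOS valuations. We prove two lemmas and then deduce the theorem.

\subsection{Our Tools}

\begin{definition}
A set $C\subseteq B_{i,s}$ is \emph{heavy} in $B_{i,s}$ if $v_i(B_{i,s}\setminus C)<\frac23\mu_i$. Two bundles of different agents \emph{clash} if their intersection is heavy in both.
\end{definition}

By monotonicity, a heavy set stays heavy when it is enlarged within its bundle.

\begin{lemma}\label{lem:three}
No bundle has three pairwise disjoint heavy subsets.
\end{lemma}

\begin{proof}
Let $B$ be a bundle of agent $i$, and take a nonnegative additive function $a\le v_i$ with $a(B)=v_i(B)$. Among any three pairwise disjoint subsets of $B$, some set $C$ has $a(C)\le\frac13a(B)$. Then $v_i(B\setminus C)\ge a(B\setminus C)\ge\frac23a(B)\ge\frac23\mu_i$.
\end{proof}

\begin{definition}
A \emph{profile} $t=(t_1,\dots,t_n)\in\{1,\dots,n\}^n$ selects the bundle $B_{i,t_i}$ for each agent $i$. Agent $i$ is \emph{exposed} in $t$ if her set of \emph{contested} edges
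\[
C_i(t)=B_{i,t_i}\cap\bigcup_{j\ne i}B_{j,t_j}
\]
is heavy in $B_{i,t_i}$. A \emph{clash in $t$} is a clash between two selected bundles.
\end{definition}

Both agents in a clash are exposed, since their contested sets contain the intersection of their selected bundles.

\begin{lemma}\label{lem:average}
The number of exposed agents, averaged over all profiles, is at most $2$.
\end{lemma}

\begin{proof}
Fix an agent $i$, and consider the operation that keeps $t_i$ and adds $1$ modulo $n$ to every other coordinate. It splits the profiles into cycles of length $n$. Along a cycle, every agent $j\neq i$ selects each of her bundles exactly once.

An edge of $B_{i,t_i}$ is contested only if it has a second endpoint $j$, and $j$ selects her unique bundle containing that edge. Hence the $n$ sets $C_i(t)$ along a cycle are pairwise disjoint subsets of one bundle of $i$. By Lemma~\ref{lem:three}, at most two of them are heavy. So $i$ is exposed in at most a $2/n$ fraction of all profiles. Summing over the $n$ agents gives the bound.
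\end{proof}

\subsection{Three or More Agents}

\begin{theorem}[Christodoulou and Mastrakoulis~\cite{CM}]\label{thm:main}
Any multi-graph instance with $n\ge3$ XOS agents has a frugal $2/3$-MMS orientation.
\end{theorem}

\begin{proof}
We first choose the profile.

\begin{claim}\label{clm:profile}
Some profile has at most two exposed agents and no clash.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:profile}]
Suppose not. A clash exposes two agents, so every profile has at least two exposed agents. By Lemma~\ref{lem:average}, every profile has \emph{exactly} two. Hence every profile has a clash, and its only clash is between its two exposed agents.

Take any profile $t$, with exposed agents $p$ and $q$. The $n\ge3$ bundles of $p$ meet $B_{q,t_q}$ in pairwise disjoint sets. By Lemma~\ref{lem:three}, one of these bundles, say $B_{p,r}$, does not clash with $B_{q,t_q}$. Let $p$ alone switch to $B_{p,r}$. The new profile has a clash, which must involve $p$, because $t$ has no clash that avoids $p$. Thus
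\[
B_{p,r}\ \text{ clashes with }\ B_{j,t_j}\quad\text{for some } j\notin\{p,q\}.
\]
Starting again from $t$ with the roles of $p$ and $q$ exchanged, we find an index $s$ such that
\[
B_{q,s}\ \text{ clashes with }\ B_{k,t_k}\quad\text{for some } k\notin\{p,q\},
\]
where possibly $k=j$. Now make both switches in $t$. Both clashes are present, so the three agents $p$, $q$ and $j$ are exposed, a contradiction.
\end{proof}

Let $t$ be a profile as in the claim, and choose two distinct agents $p,q$ such that no other agent is exposed. Their selected bundles do not clash, so we may name them so that $B_{p,t_p}\cap B_{q,t_q}$ is not heavy in $B_{q,t_q}$. Set
\[
X_p=B_{p,t_p},\qquad X_q=B_{q,t_q}\setminus B_{p,t_p},\qquad X_i=B_{i,t_i}\setminus C_i(t)\quad\text{for } i\notin\{p,q\}.
\]
These sets are pairwise disjoint. Each agent $i$ receives her selected bundle minus a set that is not heavy in it, so $X$ is frugal and $v_i(X_i)\ge\frac23\mu_i$.
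\end{proof}

The assumption $n\ge3$ was needed only to find the bundles to which $p$ and $q$ switch. It cannot be dropped, as a known example shows~\cite{GHSSY,CM}. Arrange four parallel edges between two agents in a $2\times2$ array. One agent values a set by its largest intersection with a row, and the other by its largest intersection with a column. Both have MMS equal to $2$, but every row meets every column, so one of them receives value at most $1$.

\section{Subadditive valuations}\label{sec:sub}

The XOS property entered the proof only through Lemma~\ref{lem:three}. This has two consequences for larger classes.

A valuation $v$ is \emph{$3$-partitioning}~\cite{BW} if, whenever a set $S$ is partitioned into at most three groups, the groups can be given nonnegative prices that sum to $v(S)$, such that every union of groups has value at least its total price. This class contains the XOS valuations, and is strictly larger when there are more than three goods~\cite{BW}.

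\begin{corollary}
Theorem~\ref{thm:main} also holds for agents with $3$-partitioning valuations.
\end{corollary}

\begin{proof}
It suffices to verify Lemma~\ref{lem:three}. If a bundle $B$ of agent $i$ had three pairwise disjoint heavy subsets, we could enlarge them to a partition of $B$ into three heavy groups. The two most expensive groups together have value at least $\frac23v_i(B)\ge\frac23\mu_i$. So the third group is not heavy, a contradiction.
\end{proof}

For arbitrary subadditive valuations and the factor $1/2$, no switch is needed.

\begin{theorem}[Christodoulou and Mastrakoulis~\cite{CM}]
Any multi-graph instance with $n\ge2$ subadditive agents has a frugal $1/2$-MMS orientation.
\end{theorem}

\begin{proof}
Define heavy sets with $\frac12$ in place of $\frac23$. If $C,C'$ are disjoint subsets of a bundle $B$ of agent $i$, then $B\setminus C$ and $B\setminus C'$ cover $B$. By subadditivity one of them is worth at least $\frac12\mu_i$, so $C$ and $C'$ are not both heavy. The count in Lemma~\ref{lem:average} now gives an average of at most $1$. Hence there are a profile $t$ and an agent $p$ such that no agent other than $p$ is exposed in $t$. Give $B_{p,t_p}$ to $p$, and $B_{i,t_i}\setminus C_i(t)$ to every other agent $i$.
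\end{proof}

\section{Conclusions and Open Problems}

The $2/3$-MMS theorem follows from two facts: a bundle has at most two disjoint heavy subsets, and an edge has at most two endpoints. Our argument leaves the following questions open.

\begin{itemize}
\item \textbf{The Optimal Factor:} For $n\ge5$ XOS agents, where does the best guarantee lie between $2/3$ and the upper bound $1-1/(\lceil n/2\rceil+1)$ of~\cite{CM}?
\item \textbf{Fewer Bundles:} Lemma~\ref{lem:average} uses all $n$ bundles of each agent. By~\cite{CM}, the factor $2/3$ is attainable against partitions into $O(\sqrt n)$ bundles, but not always against partitions into three. Do four bundles suffice for every $n$?
\end{itemize}

\end{document}
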